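\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\title{Sharp bounds on the gravitational shift of the Hong-Ou-Mandel dip in a terrestrial laboratory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the gravitational shift of the Hong-Ou-Mandel (HOM) dip (wave perspective) can depart from the relativistic time delay along the photon path (particle perspective). In the eikonal approximation the two agree to all orders in a stationary field, contrary to a recent report. We drop this approximation and apply Maxwell's equations to an arbitrary lossless single-mode arm with group delay $\tau(\omega)$. A small change of the redshift and frame dragging fields changes the group delay by $T_w=T_p+\omega T_p'$, where $T_p(\omega)$ is the mean particle delay. We prove that $|T_w-T_p|\le\omega\tau[(T_+-T_p)(T_p-T_-)]^{1/2}$, where $T_\pm$ are the extreme values of $T_p$. A recirculating loop gives equality at every frequency. If gravity changes particle travel times by at most a fraction $\kappa$, we also prove the sharp local bound $|T_w-T_p|\le\kappa\omega[\tau(2\tau''+\tau^3)/3]^{1/2}$. The optimal coefficient of $\kappa\omega\tau_{\max}^2$ is $3\sqrt3/16$ for resonators and dispersive media kept at one height, and $1/\sqrt3$ for arms with no dispersion at all. A recycled Mach-Zehnder interferometer reaches $1/2$, and so exceeds every lossless element at one height with the same storage time. For Gaussian photons of bandwidth $\zeta$, a related arm increases the change in the coincidence probability by a factor $0.67\,\omega/\zeta$.
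\end{abstract}

\section{Introduction}

Gravity has been seen to shift the frequency of $\gamma$-rays \cite{Pound} and the phase of neutrons \cite{COW}. Its effect on the interference of single photons is the target of proposals \cite{Zych,Hilweg} and of a 50 km fiber interferometer \cite{Yu}. Hong-Ou-Mandel (HOM) interference \cite{HOM} offers a two-photon test. Ref.~\cite{vanEnk} pointed out that the HOM dip records the Sagnac effect as a time delay, and Ref.~\cite{Restuccia} observed this on a rotating platform. Ref.~\cite{Brady} calculated the frame dragging and redshift delays for a terrestrial interferometer. Refs.~\cite{Barzel,Gundogan} proposed to enlarge the redshift signal with quantum memories.

The gravitational delay can be obtained from the trajectory of the photon (particle perspective) or from the phase of the field (wave perspective). Ye, Zhang and Wang \cite{YZW} compared the two up to second order in the eikonal approximation. They reported opposite signs at first order and different terms at second order, and they estimated the gain from repeated light loops. As we recall below, the eikonal phase is in fact the frequency times the particle travel time \cite{Stodolsky,Perlick}. A true difference therefore requires an arm whose response depends on frequency. Several such arms have been studied. Ref.~\cite{Manly} used fiber dispersion to convert the redshift into an arrival time. Ref.~\cite{Mieling} solved Maxwell's equations perturbatively for gently bent fibers in stationary spacetimes. Ref.~\cite{Paczos} recently proposed narrow atomic resonances to enhance the single-photon phase and visibility signals. These works treat particular devices. To our knowledge, it has not been determined how large the difference between the two perspectives can be, or which device makes it largest.

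In this paper we answer both questions for lossless single-mode arms. The stationary background is arbitrary, and we assume nothing about the ratio of the wavelength to the size of the optical elements. We obtain three inequalities, \eqref{R1}, \eqref{R2} and \eqref{R3}, and give arms that show each to be sharp. The first two cover redshift and frame dragging together.

Our tools have earlier sources. The relation between a phase response and the stored energy is of Wigner-Smith type \cite{Smith,Ambichl}. The inequality in Appendix~\ref{appB} is a form of the Bernstein-Szeg\H{o} inequality, known for rational and meromorphic functions \cite{Levin,BEZ,BE}. The positivity used in Sec.~\ref{sec:local} underlies L\"owner's theory \cite{Donoghue}, and the networks of Sec.~\ref{sec:setups} are standard all-pass filters \cite{Madsen}. What is new here is the set of bounds on the gravitational dip shift and the arms that reach them.

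The paper is organized as follows. Sec.~\ref{sec:basics} fixes the observable and the assumptions. Sec.~\ref{sec:delays} derives the two time delays, and Sec.~\ref{sec:bounds} bounds their difference. Sec.~\ref{sec:setups} presents the optimal setups. Sec.~\ref{sec:patterns} discusses the HOM patterns, and Sec.~\ref{sec:concl} gives the conclusions. Appendices \ref{appA}, \ref{appB} and \ref{appC} contain the longer proofs. We set $c=1$, and a prime denotes $d/d\omega$.

\section{Basics}\label{sec:basics}

\subsection{Hong-Ou-Mandel interference}

Two photons with a smooth, symmetric, normalized joint spectral amplitude $f(\omega_1,\omega_2)$ pass through two arms and meet at a 50:50 beam splitter. With the time dependence $e^{-i\omega t}$, arm $j$ multiplies the amplitude by $e^{i\varphi_j(\omega)}$. An adjustable delay $\mathcal T$ in arm 1 adds $\omega\mathcal T$ to its phase. With $\chi=\varphi_1-\varphi_2$, the coincidence probability is
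\begin{equation}
P^c(\mathcal T)=\frac12\Big\{1-\int d\omega_1d\omega_2\,|f|^2\cos\big[\chi(\omega_1)-\chi(\omega_2)+(\omega_1-\omega_2)\mathcal T\big]\Big\}.
\label{Pc}
\end{equation}
Thus $1-2P^c$ is the Fourier transform of
\[
C(q)=\int d\omega\,|f(\omega+q/2,\omega-q/2)|^2\,e^{i[\chi(\omega+q/2)-\chi(\omega-q/2)]},
\]
and the centroid of the dip is $iC'(0)/C(0)$. Since $|f|^2$ is even in $q$,
\begin{equation}
\frac{\int d\mathcal T\,\mathcal T\,(1-2P^c)}{\int d\mathcal T\,(1-2P^c)}
=-\frac{\int d\omega\,|f(\omega,\omega)|^2\,(\varphi_1'-\varphi_2')}{\int d\omega\,|f(\omega,\omega)|^2}.
\label{centroid}
\end{equation}
For any bandwidth, the position of the dip is therefore a spectral average of the difference of the group delays $\tau_j=\varphi_j'$. From now on we consider one arm. If gravity changes its phase by $\delta\varphi$, its contribution to the shift of the dip is governed by the \emph{wave delay}
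\begin{equation}
T_w(\omega)\equiv\delta\varphi'(\omega).
\end{equation}

\subsection{The laboratory reference frame and the arms}\label{sec:assume}

We write the stationary metric of the laboratory as \cite{Landau}
\begin{equation}
ds^2=-N^2(dt-A_idx^i)^2+l_{ij}dx^idx^j,\qquad N|\vec A|<1 .
\label{metric}
\end{equation}
Vector operations, lengths $dl$ and volumes $dV$ refer to $l_{ij}$. Near the origin, $N=1+\vec\gamma\cdot\vec x+O(x^2)$ and $\vec A=\vec\Omega\times\vec x+O(x^2)$, where $\vec\gamma$ and $\vec\Omega$ are the acceleration and angular velocity of the laboratory. The latter includes the Thomas, geodetic and Lense-Thirring terms \cite{Brady,YZW}.

Earth's field cannot be switched off, so an experiment compares two HOM patterns, for example in two orientations \cite{YZW}. In the frame of the apparatus this is a small change $(\delta N,\delta\vec A)$ of the redshift and frame dragging fields. We work to first order in this change and exactly in the background. The apparatus and $l_{ij}$ are held fixed, because changing $l_{ij}$ is a strain whose effect depends on the elastic properties of the apparatus.

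We make the following assumptions about the arm.
\begin{itemize}
\item[(i)] It consists of perfect mirrors and linear lossless media at rest. The response of a medium depends on the local frequency $\nu=\omega/N$ and has the Sellmeier form
\begin{equation}
\nu\varepsilon(\nu)=\nu\varepsilon_\infty+\sum_k\frac{F_k}{\nu_k-\nu},\qquad \varepsilon_\infty\ge1,\quad F_k\ge0 .
\label{sellmeier}
\end{equation}
Here the $\nu_k$ are real, and $\varepsilon_\infty$ and $F_k$ are Hermitian tensors that may depend on position. The permeability $\mu$ has the same form.
\item[(ii)] Light enters and leaves through thin single-mode leads, whose mode profiles do not depend on the frequency or on the field. In the band of interest, a unit wave in the input lead emerges entirely in the output lead, with amplitude $\theta=e^{i\varphi(\omega)}$. The solution is unique and depends smoothly on $\omega$ and on the field.
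\end{itemize}
The input and output may be the two directions of one lead. In Sec.~\ref{sec:global}, and only there, we also assume:
\begin{itemize}
\item[(iii)] Assumption (ii) holds at all real frequencies. As causality requires, the solution with prescribed incoming waves continues analytically to $\operatorname{Im}\omega>0$, and the solution with prescribed outgoing waves continues to $\operatorname{Im}\omega<0$. Both are smooth up to the real axis.
\end{itemize}
Assumption (iii) describes ideal networks of mirrors, beam splitters and delay lines.

\section{Redshift and frame dragging effects in the position of the dip}\label{sec:delays}

\subsection{Particle perspective}

A particle whose velocity relative to the local observers at rest is $\vec v$, with $|\vec v|\le1$, needs the time
\begin{equation}
dt=\frac{dl}{N|\vec v|}+\vec A\cdot d\vec x
\label{dt}
\end{equation}
to cover $d\vec x$. For light in vacuum, the first-order part of $\int dt$ is $\int(\vec\Omega\times\vec x)\cdot d\vec x-\int\vec\gamma\cdot\vec x\,dl$, which is the relativistic time delay of Ref.~\cite{YZW}. At fixed path and local speed, a change of the field changes $dt$ by $r\,dt$, where
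\begin{equation}
r(\vec x,\vec v)=\frac{-\delta N/N^2+\delta\vec A\cdot\vec v}{1/N+\vec A\cdot\vec v}.
\label{r}
\end{equation}
We let $\kappa$ be the supremum of $|r|$ over the arm and over $|\vec v|\le1$. In a terrestrial laboratory, $\kappa\simeq\sup(|\delta\vec\gamma\cdot\vec x|+|\delta\vec\Omega\times\vec x|)$.

\subsection{Wave perspective in the eikonal approximation}

For the phase $S=\omega[W(\vec x)-t]$, the eikonal equation in the metric \eqref{metric} is $|\nabla W-\vec A|=1/N$, and the rays are parallel to $\nabla W-\vec A$. Along a ray,
\begin{equation}
dW=\frac{dl}{N}+\vec A\cdot d\vec x=dt .
\end{equation}
Hence $\varphi=\omega\int dt$, and the two perspectives agree to all orders in the field. This is a classical fact \cite{Stodolsky,Perlick}.

The different conclusion of Ref.~\cite{YZW} has two causes. First, the phase shift, which in Eq.~(41b) of that paper correctly equals $\omega\,dt^{(1)}$, is grouped with the factor $e^{-i\omega\bar t}$, and the factor $e^{ik\int dl}$ is discarded. The adjustable delay lengthens the path, so it enters through the discarded factor. When this factor is kept, $\mathcal T$ and the particle delay appear with the same sign. Second, the second-order phase is built on Eq.~(40b), $\partial_\alpha S^{(1)}=\frac12h_{\alpha\rho}k^\rho$, which in general has no solution. For $h_{00}=-2\vec\gamma\cdot\vec x$, it requires $\nabla S^{(1)}=0$ while $\partial_tS^{(1)}$ depends on position.

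\subsection{Wave perspective from Maxwell's equations}

Let $\vec e$ and $\vec h$ be $N$ times the electric and magnetic fields measured by the observers at rest. Maxwell's equations in the metric \eqref{metric} are \cite{Landau}
\begin{equation}
i\nabla\times\vec h=\nu\varepsilon(\nu)\vec e-\omega\vec A\times\vec h,\qquad
-i\nabla\times\vec e=\nu\mu(\nu)\vec h+\omega\vec A\times\vec e .
\label{maxwell}
\end{equation}
The excitation of the medium is described by $\vec p_k=F_k^{1/2}\vec e/(\nu_k-\nu)$, and by similar vectors formed from $\vec h$ and the poles of $\mu$. We collect all the fields into $\psi=(\vec e,\vec h,\vec p_k)$, where $k$ runs over both kinds of poles. For any two such collections, whether or not they solve \eqref{maxwell}, define
\[
u=\vec e_1^{\,\dagger}\varepsilon_\infty\vec e_2+\vec h_1^{\dagger}\mu_\infty\vec h_2+\sum_k\vec p_{1k}^{\,\dagger}\vec p_{2k},\qquad
\vec s=\vec e_1^{\,*}\times\vec h_2+\vec e_2\times\vec h_1^{*},
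\]
and the Hermitian forms
\begin{equation}
\langle\psi_1,\psi_2\rangle=\int\Big(\frac uN+\vec A\cdot\vec s\Big)dV,\qquad
V(\psi_1,\psi_2)=\int\Big(-\frac{\delta N}{N^2}u+\delta\vec A\cdot\vec s\Big)dV .
\label{forms}
\end{equation}
For $\psi_1=\psi_2$ one has $|\vec s|\le2|\vec e||\vec h|\le u$, so the energy velocity $\vec v=\vec s/u$ satisfies $|\vec v|\le1$. The energy density $\mathcal E=u(1/N+\vec A\cdot\vec v)$ is then nonnegative, and $\langle\cdot,\cdot\rangle$ is an inner product. The integrand of $V$ is $\mathcal E\,r(\vec x,\vec v)$, so that $|V(\psi,\psi)|\le\kappa\|\psi\|^2$. Since $V$ is Hermitian,
\begin{equation}
|V(\psi_1,\psi_2)|\le\kappa\,\|\psi_1\|\,\|\psi_2\| .
\label{Vbound}
\end{equation}

Let $\psi(\omega)$ be the solution for a unit incoming wave. Appendix~\ref{appA} shows that
\begin{equation}
\langle\psi(\omega_1),\psi(\omega_2)\rangle=i\,\frac{1-\theta^*(\omega_1)\theta(\omega_2)}{\omega_2-\omega_1},\qquad
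\delta\varphi=\omega V(\psi(\omega),\psi(\omega)).
\label{gram}
\end{equation}
The limit $\omega_2\to\omega_1$ gives $\tau=\int\mathcal E\,dV$. Thus $\mathcal E\,dV$ is the mean time that the photon spends in $dV$, and $\tau$ is its storage time. The mean \emph{particle delay} is obtained by weighting \eqref{r} with this time,
\begin{equation}
T_p(\omega)\equiv\int r(\vec x,\vec v)\,\mathcal E\,dV=V(\psi,\psi).
\label{Tp}
\end{equation}
For one pass of a thin beam, \eqref{Tp} is the integral $\int r\,dt$ along the ray. From \eqref{gram} we obtain
\begin{equation}
\delta\varphi=\omega T_p,\qquad T_w=T_p+\omega T_p' .
\label{Tw}
\end{equation}
The two perspectives differ exactly to the extent that the particle delay depends on frequency.

A plain delay line in series adds the same constant to $T_w$ and $T_p$. Such a line may therefore be left out of the arm, and out of $\tau$, in the bounds below.

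\section{Bounds on the difference between the time delays}\label{sec:bounds}

\subsection{Arms with a known range of particle delays}\label{sec:global}

Causality limits how fast $T_p$ can vary. Under assumption (iii), the product $\theta T_p$ continues to an analytic function in the upper half-plane. Appendix~\ref{appB} proves this and deduces the following result from it.

\medskip\noindent{\bf Result 1.} {\it Assume (i)--(iii), and let $T_+$ and $T_-$ be the supremum and infimum of $T_p$ over all real frequencies. If they are finite, then at every $\omega>0$,}
\begin{equation}
|T_w-T_p|\le\omega\tau\sqrt{(T_+-T_p)(T_p-T_-)} .
\label{R1}
\end{equation}

The bound vanishes for a single pass, where $T_+=T_-$. If $\tau\le\tau_{\max}$ at all frequencies, then $|T_\pm|\le\kappa\tau_{\max}$, and \eqref{R1} implies
\begin{equation}
|T_w-T_p|\le\kappa\omega\tau\tau_{\max}\le\kappa\omega\tau_{\max}^2 .
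\label{R1b}
\end{equation}

\subsection{Arms with a known group delay}\label{sec:local}

We next use only data near the working frequency. Put $\xi=e^{-i\varphi/2}\psi$. Then $T_p=V(\xi,\xi)$, and \eqref{gram} becomes the real kernel
\begin{equation}
\langle\xi(\omega_1),\xi(\omega_2)\rangle=\frac{2\sin\frac12[\varphi(\omega_2)-\varphi(\omega_1)]}{\omega_2-\omega_1}
=\tau(m)+\frac{q^2}{24}\big[\tau''(m)-\tau^3(m)\big]+O(q^4),
\label{kernel}
\end{equation}
where $m=(\omega_1+\omega_2)/2$ and $q=\omega_2-\omega_1$. Differentiating with $\partial_{\omega_1}\partial_{\omega_2}=\frac14\partial_m^2-\partial_q^2$ and setting $q=0$ gives
\begin{equation}
\|\xi\|^2=\tau,\qquad\langle\xi,\xi'\rangle=\frac{\tau'}2,\qquad\|\xi'\|^2=\frac{2\tau''+\tau^3}{12}.
\label{norms}
\end{equation}
The form $V$ does not depend on $\omega$, so $T_p'=2\operatorname{Re}V(\xi,\xi')$. By \eqref{Vbound}, $|T_p'|\le2\kappa\|\xi\|\|\xi'\|$. Together with \eqref{Tw} and \eqref{norms}, this proves the second result.

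\medskip\noindent{\bf Result 2.} {\it If (i) and (ii) hold near $\omega$, then}
\begin{equation}
|T_w-T_p|\le\kappa\omega\sqrt{\frac{\tau\,(2\tau''+\tau^3)}{3}} .
\label{R2}
\end{equation}

Apart from $\kappa$, the right-hand side can be measured in a calibration, with no model of the interior of the arm. It does not vanish for an arm without dispersion, where it equals $\kappa\omega\tau^2/\sqrt3$.

\subsection{Arms at a uniform potential}

Suppose that the frequency-selective element lies at one height, so that $\delta N/N$ is constant on it, and that $\vec A=\delta\vec A=0$. Then $T_p=\pm\kappa\tau$ and $T_w-T_p=\pm\kappa\omega\tau'$. This is the mechanism of Ref.~\cite{Manly}, and it covers any combination of lossless cavities, gratings and slow-light media at that height.

The Cauchy-Schwarz inequality applied to \eqref{norms} gives
\begin{equation}
3\tau'^2\le\tau\,(2\tau''+\tau^3).
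\label{schwarz}
\end{equation}
Appendix~\ref{appC} integrates \eqref{schwarz} and obtains the third result.

\medskip\noindent{\bf Result 3.} {\it Let (i) and (ii) hold on the interval of half-width $1/\tau(\omega)$ around $\omega$, and let $\hat\tau$ be the largest group delay on this interval. If $T_p=\pm\kappa\tau$ there, then}
\begin{equation}
|T_w-T_p|\le\kappa\omega\sqrt{\tau^3(\hat\tau-\tau)}\le\frac{3\sqrt3}{16}\,\kappa\omega\hat\tau^2 .
\label{R3}
\end{equation}

The last step is the maximum over $\tau$, which occurs at $\tau=3\hat\tau/4$.

\section{Experimental setups that reach the bounds}\label{sec:setups}

\subsection{Recirculating loop}

Close a light path, such as the rectangle of Ref.~\cite{YZW}, with a beam splitter of amplitude reflectivity $0\le\varrho<1$. If the round trip takes the time $L$, then
\begin{equation}
\theta=\frac{Z-\varrho}{1-\varrho Z},\qquad Z=e^{i(\omega L+\beta)},
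\label{loop}
\end{equation}
where $\beta$ is a constant phase. Eq.~\eqref{loop} is also the exact Maxwell solution for a slab of constant index $(1+\varrho)/(1-\varrho)$ on a perfect mirror at uniform $N$. Using $1+\varrho\theta=(1-\varrho^2)/(1-\varrho Z)$, we find
\begin{equation}
\tau=\frac{L(1-\varrho^2)}{|1-\varrho Z|^2}=L\,\frac{1+\varrho^2+2\varrho\cos\varphi}{1-\varrho^2}.
\label{looptau}
\end{equation}
Let gravity change $L$ by $\delta L>0$, the particle delay per turn. Then $T_p=\tau\,\delta L/L$, that is,
\[
T_p=\frac{T_++T_-}2+\frac{T_+-T_-}2\cos\varphi,\qquad T_\pm=\frac{1\pm\varrho}{1\mp\varrho}\,\delta L .
\]
Differentiating, with $\varphi'=\tau$, shows that \eqref{R1} is an equality at every frequency. Any data $\tau>0$ and $0<T_-<T_p<T_+$ can be realized at a given frequency. The values $T_\pm$ fix $\varrho$ and $\delta L$, then $T_p$ fixes $\varphi$, then $\tau$ fixes $L$, and $\beta$ is adjusted to give that $\varphi$.

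Eq.~\eqref{looptau} also gives $\tau'^2=\tau^2(\tau-\tau_{\min})(\tau_{\max}-\tau)$, and $\tau_{\min}/\tau_{\max}\to0$ as $\varrho\to1$. At $\tau=3\tau_{\max}/4$, a loop of high finesse therefore approaches the constant $3\sqrt3/16$ in \eqref{R3}. No lossless element at one height does better than a single resonance.

\subsection{Networks of delay lines}\label{sec:network}

Now take $n$ lines, each with travel time $D$. Their ends and the two leads are joined by a small multiport beam splitter with a constant unitary matrix $B$. Line $j$ has the fractional delay $\kappa_j=\pm\kappa$. For the redshift, the lines are coils at the bottom or top of the laboratory. For frame dragging, they are circular coils wound in either sense. The links to the coils are counted as part of the lines and are taken to be short compared with $D$.

With $Z=e^{i\omega D}$, the vector $x$ of amplitudes entering the lines satisfies $(x,\theta)^T=B\,(Zx,1)^T$. Unitarity of $B$, applied to two frequencies or to the perturbed and unperturbed networks, gives
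\[
x(\omega_1)^\dagger x(\omega_2)=\frac{1-\theta^*(\omega_1)\theta(\omega_2)}{1-e^{iD(\omega_2-\omega_1)}},\qquad
T_p=D\,x^\dagger Kx,\qquad K=\operatorname{diag}(\kappa_j).
\]
The vector $\eta=\sqrt D\,e^{i(\omega D-\varphi)/2}x$ therefore has the kernel \eqref{kernel} multiplied by $(Dq/2)/\sin(Dq/2)$. It follows that $|\eta|^2=\tau$, that $\eta^\dagger\eta'$ is real, and that
\[
|\eta'|^2=\frac{2\tau''+\tau^3-\tau D^2}{12}.
\]

For a unitary $U$, replacing $B$ by $(U\oplus1)B(U^\dagger\oplus1)$ leaves $\theta$ unchanged and replaces $x$ by $Ux$. With $K=\kappa\operatorname{diag}(-1,1,\dots,1)$, we can thus arrange that $U^\dagger KU=\kappa(1-2\hat k\hat k^\dagger)$ for any unit vector $\hat k$. Choose $\hat k$ parallel to $\eta/|\eta|-\eta'/|\eta'|$ at the working frequency. Because $\eta^\dagger\eta'$ is real, this reflection exchanges the two unit vectors. (If they coincide, take $K=\kappa$ instead.) Then $T_p'=2\kappa|\eta||\eta'|$, so that
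\begin{equation}
T_w-T_p=\kappa\omega\sqrt{\frac{\tau\,(2\tau''+\tau^3-\tau D^2)}{3}} .
\label{netw}
\end{equation}

Loops in series realize any finite product of factors $(Z-c_k)/(1-c_k^*Z)$ with $|c_k|<1$. Take $c_k=e^{iz_kD}$ with $\operatorname{Im}z_k>0$, together with about $\tau_0/D$ factors with $c_k=0$. As $D\to0$, the product tends, with its derivatives and up to a constant phase, to
\[
e^{i\omega\tau_0}\prod_k\frac{\omega-z_k}{\omega-z_k^*} .
\]
By \eqref{netw}, the bound \eqref{R2} is therefore sharp for \emph{every} response made of a plain delay and finitely many resonances. It is approached when $D$ is short compared with the storage times and long compared with the light crossing time of the laboratory.

For $\theta=Z^n$ the arm is an exact delay $\tau=nD$ without dispersion, and
\begin{equation}
T_w-T_p=\kappa\omega\tau^2\sqrt{\frac{1-n^{-2}}{3}} .
\end{equation}
The case $n=2$ is a balanced Mach-Zehnder interferometer whose bright output is fed back, with a phase $\beta$, into its unused input. The light passes through it twice and leaves by the other output. The two passes add, giving $x=(1+Ze^{i\beta},\,1-Ze^{i\beta})/\sqrt2$. With $K=\kappa\operatorname{diag}(1,-1)$,
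\begin{equation}
T_p=\kappa\tau\cos\Big(\frac{\omega\tau}2+\beta\Big),\qquad\max_\beta|T_w-T_p|=\frac12\,\kappa\omega\tau^2 .
\label{MZ}
\end{equation}
Since $1/2>3\sqrt3/16\approx0.325$, this arm exceeds every lossless element at one height with the same $\kappa$ and maximal storage time.

\section{Detection of gravitational effects through HOM interference patterns}\label{sec:patterns}

\subsection{The experiment on a rotating platform}

For one pass through a thin fiber, $\vec s$ follows the fiber and carries unit flux. The frame dragging part of \eqref{Tp} is then $\int\delta\vec A\cdot d\vec x$ at every frequency, whatever the dispersion of the glass. Hence $T_w=T_p$, and two counter-propagating photons acquire the usual relative delay $4\,\delta\vec\Omega\cdot\vec{\mathcal A}$, where $\vec{\mathcal A}$ is the enclosed area vector. The experiment of Ref.~\cite{Restuccia} agrees with both perspectives and cannot decide between them.

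\subsection{HOM interference pattern in the gravitational field}

Consider a laboratory 10 m high with the reference clock at mid-height, so that $\kappa\approx5.4\times10^{-16}$. Take $\omega=1.2\times10^{15}\,{\rm s}^{-1}$ and $\tau_{\max}=1\,\mu$s. The particle delay of an arm is at most $5.4\times10^{-22}$ s. The wave delay can reach $2.1\times10^{-13}$ s for a cavity, and it is bounded by $3.8\times10^{-13}$ s for an arm without dispersion. These shifts require photons narrower than $1/\tau_{\max}$, whose dip is wide. We therefore also examine the change of the coincidence probability, which is the probe proposed in Ref.~\cite{YZW}.

Take two arms with equal unperturbed phases, and uncorrelated photons with a Gaussian spectral density $w(\omega)$ of mean $\omega_0$ and variance $\zeta^2$. To first order, \eqref{Pc} gives
\begin{equation}
\delta P^c=e^{-\zeta^2\mathcal T^2/2}\int d\omega\,w(\omega)\sin[(\omega-\omega_0)\mathcal T]\,\delta\chi(\omega).
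\label{dP}
\end{equation}
Two plain lines of travel time $\ell$, one at the top and one at the bottom, have $\delta\chi=\omega\Delta T$ with $\Delta T=2\kappa\ell$. The maximum of \eqref{dP} is then $\zeta\Delta T/\sqrt{2e}$, as in Ref.~\cite{YZW}.

Now let each arm contain both an upper and a lower line, with the transfer matrix
\[
H\begin{pmatrix}1&0\\0&E\end{pmatrix}H
\begin{pmatrix}e^{i\omega\ell(1+\kappa)}&0\\0&e^{i\omega\ell(1-\kappa)}\end{pmatrix}
H\begin{pmatrix}E&0\\0&1\end{pmatrix}H,\qquad
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Here $E=e^{i(\omega d+\beta)}$ is a short delay at mid-height. For $\kappa=0$ the product is $Ee^{i\omega\ell}$ times the identity, so the unperturbed HOM pattern is the usual one. The amplitudes in the long lines are $(E\pm1)/2$, and hence $T_p=\kappa\ell\cos(\omega d+\beta)$. Choose the phases $\beta$ of the two arms so that $\delta\chi=\omega\Delta T\sin[(\omega-\omega_0)d]$. Then \eqref{dP} becomes
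\begin{equation}
\delta P^c=\omega_0\Delta T\,e^{-\zeta^2\mathcal T^2-\zeta^2d^2/2}\sinh(\zeta^2\mathcal Td).
\end{equation}
At fixed $\mathcal Td$ the exponent is largest for $d=\sqrt2\,\mathcal T$. The remaining maximum is at $\sinh(\zeta^2\mathcal Td)=1$, that is, at $\zeta d\approx1.12$, and it equals
\begin{equation}
\delta P^c_{\max}=(1+\sqrt2)^{-\sqrt2}\,\omega_0\Delta T\approx0.29\,\omega_0\Delta T .
\label{gain}
\end{equation}
This is $0.67\,\omega_0/\zeta$ times the signal of the plain lines. For $\zeta=5\times10^{12}\,{\rm s}^{-1}$, $\Delta T=10^{-18}$ s and a wavelength of 1550 nm, the signal grows from $2\times10^{-6}$ to $3.5\times10^{-4}$.

Only a constant factor remains to be gained. Since $|\delta\varphi|\le\kappa\omega\tau$, Eq.~\eqref{Pc} gives $|\delta P^c|\le2\kappa\omega_0\tau_{\max}$ for any pair of lossless arms. For $d\ll\ell$, the value \eqref{gain} is within a factor 3.5 of this limit.

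The gain comes from converting the carrier phase into a displacement of the dip. The internal phases of these arms must therefore be stabilized, and a change in the length of the lines is amplified by the same factor as the gravitational signal.

\section{Conclusions and discussion}\label{sec:concl}

The wave and particle perspectives give the same HOM delay in the eikonal approximation, to all orders in a stationary field. For the full Maxwell field they differ by $\omega T_p'$, and we have bounded this difference sharply in three ways. A recirculating loop saturates the bound \eqref{R1}, which uses the range of the particle delay. Networks of delay lines approach the bound \eqref{R2}, which uses the measured group delay. A single resonance approaches the bound \eqref{R3} for elements at one height. Dispersion is not needed for a large shift of the dip, and an arm that divides the light between two heights can outperform every lossless resonator at one height.

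The results are of first order in the change of the field, which requires $\kappa\omega\tau_{\max}\ll1$. They do not cover frequency-dependent loss, such as that of the atomic scatterers in Ref.~\cite{Paczos}, or time-dependent elements, such as quantum memories. One constant also remains open. If only $\kappa$ and $\tau_{\max}$ are given, with no restriction on the dispersion or on the heights, then \eqref{R1b} and \eqref{netw} place the optimal coefficient of $\kappa\omega\tau_{\max}^2$ between $1/\sqrt3$ and $1$. We have not determined its value.

\appendix
\numberwithin{equation}{section}

\section{Flux identities}\label{appA}

Write \eqref{maxwell} as $\mathcal L\Psi=\mathcal M(\omega)\Psi$, where $\Psi=(\vec e,\vec h)$ and $\mathcal L\Psi=(i\nabla\times\vec h,-i\nabla\times\vec e)$. For a complex frequency $z$ and $\nu=z/N$,
\begin{equation}
\Psi_1^\dagger\mathcal M(z)\Psi_2=\vec e_1^{\,\dagger}\nu\varepsilon(\nu)\vec e_2+\vec h_1^\dagger\nu\mu(\nu)\vec h_2+z\,\vec A\cdot\vec s,
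\label{M}
\end{equation}
and $\mathcal M(z)^\dagger=\mathcal M(z^*)$. The rule for the divergence of a cross product gives
\[
\Psi_1^\dagger\mathcal L\Psi_2-(\mathcal L\Psi_1)^\dagger\Psi_2=-i\,\nabla\cdot\vec s .
\]

The flux of $\vec s$ vanishes on the mirrors, and its normal component is continuous at the interfaces between media. In a lead with incoming amplitude $a$ and outgoing amplitude $b$, the transverse fields are $(a+b)\vec e_0$ and $(a-b)\vec h_0$. We normalize the real profiles so that the inward flux of $2\vec e_0\times\vec h_0$ is one. The inward flux of $\vec s$ is then $a_1^*a_2-b_1^*b_2$. Consider two solutions, at frequencies $z_1$ and $z_2$ and possibly in different gravitational fields. Summing over the leads gives
\begin{equation}
i\,(a_1^\dagger a_2-b_1^\dagger b_2)=\int\Psi_1^\dagger\big[\mathcal M_2(z_2)-\mathcal M_1(z_1^*)\big]\Psi_2\,dV .
\label{flux}
\end{equation}

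First let the two gravitational fields be equal. By \eqref{sellmeier},
\[
\frac{\nu_2\varepsilon(\nu_2)-\nu_1^*\varepsilon(\nu_1^*)}{\nu_2-\nu_1^*}=\varepsilon_\infty+\sum_k\frac{F_k}{(\nu_k-\nu_1^*)(\nu_k-\nu_2)},
\]
where $\nu_{1,2}=z_{1,2}/N$ are the two local frequencies, and similarly for $\mu$. Hence
\begin{equation}
i\,(a_1^\dagger a_2-b_1^\dagger b_2)=(z_2-z_1^*)\,\langle\psi_1,\psi_2\rangle .
\label{flux2}
\end{equation}
For real frequencies and unit input, this is the first identity in \eqref{gram}.

Next let $z_1=z_2=\omega$ be real, and let solution 2 belong to the perturbed field, with the same input. Since $\delta\nu=-\omega\,\delta N/N^2$, Eq.~\eqref{M} shows that the right-hand side of \eqref{flux} is $\omega V(\psi,\psi)$ to first order. The vector $b_1$ has only an output component, so the left-hand side is $-i\theta^*\delta\theta$. As $V(\psi,\psi)$ is real, $\delta\theta$ is a pure change of phase, and the second identity in \eqref{gram} follows.

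\section{Proof of Result 1}\label{appB}

For $\operatorname{Im}z\ge0$, let $\psi(z)$ be the solution whose only incoming wave is a unit wave in the input lead. Let $\tilde\psi(z^*)$ be the solution at frequency $z^*$ whose only outgoing wave is a unit wave in the output lead. On the real axis, $\tilde\psi=\theta^*\psi$. Setting $z_1=z_2$ in \eqref{flux2} gives
\[
|\theta(z)|\le1,\qquad\|\psi(z)\|^2\le\frac1{2\operatorname{Im}z},\qquad\|\tilde\psi(z^*)\|^2\le\frac1{2\operatorname{Im}z}.
\]
The form $V$ is antilinear in its first argument, so $G(z)=V(\tilde\psi(z^*),\psi(z))$ is analytic in the upper half-plane. It equals $\theta T_p$ on the real axis, and $|G|\le\kappa/(2\operatorname{Im}z)$ by \eqref{Vbound}.

If $T_+=T_-$, then $T_p'=0$ and there is nothing to prove. Otherwise put
\[
\bar T=\frac{T_++T_-}2,\qquad\Delta=\frac{T_+-T_-}2,\qquad g=\frac{T_p-\bar T}{\Delta},\qquad F=\frac{G-\bar T\theta}{\Delta}.
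\]
On the real axis, $F=\theta g$ and $|F|\le1$. In the half-plane, $|F|\le{\rm const}\,(1+1/\operatorname{Im}z)$.

We first show that $|F|\le1$ throughout the half-plane. The function $\log^+|F|$ is subharmonic and vanishes on the real axis. The Poisson formula for a half-disc of radius $R$ bounds its value at a fixed point by $O(R^{-1})\int_0^\pi\log^+|F(Re^{i\vartheta})|\,d\vartheta$. The integral stays bounded as $R\to\infty$, so $\log^+|F|=0$.

Now fix a real $\alpha$ and $0<\lambda<1$, and define
\begin{equation}
\Theta=\frac{\lambda e^{i\alpha}F-e^{2i\alpha}\theta^2}{1-\lambda e^{i\alpha}F}.
\end{equation}
This function is analytic and bounded in the upper half-plane. On the real axis, with $\phi=\varphi+\alpha$ and $g_\lambda=\lambda g$,
\[
\Theta=-e^{2i\phi}\,\frac{1-g_\lambda e^{-i\phi}}{1-g_\lambda e^{i\phi}},
\]
which has modulus one. Hence $|\Theta|\le1$ in the half-plane. By the Cauchy-Riemann equations, $(\arg\Theta)'=-\partial\log|\Theta|/\partial\operatorname{Im}z\ge0$ on the real axis. Explicitly,
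\begin{equation}
0\le\frac12(\arg\Theta)'=\tau+\operatorname{Im}\frac{(g_\lambda'+i\tau g_\lambda)e^{i\phi}}{1-g_\lambda e^{i\phi}}
=\frac{\tau-\tau g_\lambda\cos\phi+g_\lambda'\sin\phi}{|1-g_\lambda e^{i\phi}|^2}.
\end{equation}
At a given frequency, $\phi$ is arbitrary because $\alpha$ is. Therefore $g_\lambda'^2+\tau^2g_\lambda^2\le\tau^2$. Letting $\lambda\to1$ gives $g'^2\le\tau^2(1-g^2)$, that is,
\[
T_p'^2\le\tau^2(T_+-T_p)(T_p-T_-).
\]
With \eqref{Tw}, this is \eqref{R1}.

\section{Proof of Result 3}\label{appC}

We must show that $\tau'^2\le\tau^3(\hat\tau-\tau)$ at the working frequency, which we call $\omega_0$. Put $y=1/\tau$. Then \eqref{schwarz} reads $2yy''\le1+y'^2$. Define
\begin{equation}
J=\frac{1+y'^2}{y}=\tau+\frac{\tau'^2}{\tau^3},\qquad J'=\frac{y'\,(2yy''-1-y'^2)}{y^2}.
\end{equation}
Thus $J'\ge0$ wherever $y'<0$. The claim is that $J_0\equiv J(\omega_0)\le\hat\tau$.

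Suppose that $J_0>\hat\tau$. Since $\hat\tau\ge\tau(\omega_0)$, we have $y'(\omega_0)\ne0$. Reversing the frequency axis if necessary, we may assume that $y'(\omega_0)<0$. Move to the right within the interval $[\omega_0,\omega_0+y(\omega_0)]$. As long as $y'<0$, we have $J\ge J_0$, and so
\[
y'^2\ge J_0y-1\ge\frac{J_0}{\hat\tau}-1>0 .
\]
Hence $y'$ cannot reach zero, and this inequality holds on the whole interval.

The positive function $Q=\sqrt{J_0y-1}$ then satisfies $Q'=J_0y'/(2Q)\le-J_0/2$. On the other hand, the inequality $X-1\le X^2/4$ gives $Q(\omega_0)\le J_0y(\omega_0)/2$. It follows that $Q\le0$ at the right end of the interval. This contradiction proves the claim, and \eqref{R3} follows from $T_w-T_p=\pm\kappa\omega\tau'$.

\begin{thebibliography}{99}
\bibitem{Pound} R. V. Pound and G. A. Rebka, Phys. Rev. Lett. {\bf 4}, 337 (1960).
\bibitem{COW} R. Colella, A. W. Overhauser and S. A. Werner, Phys. Rev. Lett. {\bf 34}, 1472 (1975).
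\bibitem{Zych} M. Zych, F. Costa, I. Pikovski, T. C. Ralph and \v C. Brukner, Class. Quantum Grav. {\bf 29}, 224010 (2012).
\bibitem{Hilweg} C. Hilweg et al., New J. Phys. {\bf 19}, 033028 (2017).
\bibitem{Yu} H. Yu et al., arXiv:2511.17022.
\bibitem{HOM} C. K. Hong, Z. Y. Ou and L. Mandel, Phys. Rev. Lett. {\bf 59}, 2044 (1987).
\bibitem{vanEnk} S. J. van Enk, arXiv:1104.0970.
\bibitem{Restuccia} S. Restuccia et al., Phys. Rev. Lett. {\bf 123}, 110401 (2019).
\bibitem{Brady} A. J. Brady and S. Haldar, arXiv:2006.04221.
\bibitem{Barzel} R. Barzel, M. G\"undo\u gan, M. Krutzik, D. R\"atzel and C. L\"ammerzahl, Quantum {\bf 8}, 1273 (2024).
\bibitem{Gundogan} M. G\"undo\u gan, R. Barzel and D. R\"atzel, arXiv:2601.02470.
\bibitem{YZW} X. Ye, Y. Zhang and B. Wang, arXiv:2506.04736.
\bibitem{Stodolsky} L. Stodolsky, Gen. Relativ. Gravit. {\bf 11}, 391 (1979).
\bibitem{Perlick} V. Perlick, {\it Ray Optics, Fermat's Principle, and Applications to General Relativity} (Springer, 2000).
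\bibitem{Manly} S. Manly and E. Page, Phys. Rev. D {\bf 63}, 062003 (2001).
\bibitem{Mieling} T. B. Mieling and M. Hudelist, Phys. Rev. Research {\bf 7}, 013162 (2025).
\bibitem{Paczos} J. Paczos, P. T. Grochowski, N. Bruno, E. Distante, S. Welte and M. Zych, arXiv:2610.18131.
\bibitem{Smith} F. T. Smith, Phys. Rev. {\bf 118}, 349 (1960).
\bibitem{Ambichl} P. Ambichl et al., Phys. Rev. Lett. {\bf 119}, 033903 (2017).
\bibitem{Levin} M. B. Levin, Soviet Math. Dokl. {\bf 15}, 831 (1974).
\bibitem{BEZ} P. Borwein, T. Erd\'elyi and J. Zhang, J. London Math. Soc. {\bf 50}, 501 (1994).
\bibitem{BE} P. Borwein and T. Erd\'elyi, Mathematika {\bf 43}, 413 (1996).
\bibitem{Donoghue} W. F. Donoghue, {\it Monotone Matrix Functions and Analytic Continuation} (Springer, 1974).
\bibitem{Madsen} C. K. Madsen and J. H. Zhao, {\it Optical Filter Design and Analysis} (Wiley, 1999).
\bibitem{Landau} L. D. Landau and E. M. Lifshitz, {\it The Classical Theory of Fields}, 4th ed. (Pergamon, 1975), \S\S84, 88 and 90.
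\end{thebibliography}

\end{document}
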